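# Algebraic weak factorisation systems from either axiom alone, and a question of Garner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourke proved that algebraic weak factorisation systems (awfs) are equivalent to lifting structures satisfying an axiom of lifting and an axiom of factorisation. We extend this theorem by removing each axiom in turn. One half of the axiom of factorisation already produces an awfs, and Bourke's equivalence is the fixed part of the resulting reflection. The axiom of lifting can be replaced by elementary separation and retract conditions. A structure satisfying only the axiom of lifting is, fully faithfully, the restriction of an awfs on a presheaf category. With neither axiom, a lifting structure may have no completion. This answers negatively Garner's question whether the lifting adjunction is idempotent: on a category with binary products and coproducts, it is idempotent exactly when the category is a preorder.

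## 1. Background

### 1.1 Definitions

As in [B, BG], we fix a Grothendieck universe and call its members small. Categories have small hom-sets and a possibly large set of objects. A *square* $(u,v):f\to g$ is a morphism of the arrow category $\mathcal C^{\mathbf 2}$, so $gu=vf$.

A *double category over* $\mathcal C$ is a strict double category $\mathbb A$ with a double functor to the double category of commutative squares in $\mathcal C$. It is *concrete* if this functor is the identity on objects and horizontal arrows and is faithful on squares. We write $\mathbb A_1$ for the category of vertical arrows and squares. A vertical arrow $\mathbf k\in\mathbb A$ has underlying map $k$, and vertical composites are written $\mathbf l\cdot\mathbf k$. An *$\mathbb A$-square* $\mathbf k\to\mathbf k'$ is a square of $\mathcal C$ underlying a square of $\mathbb A$ between these arrows.

A *lifting structure* $(\mathbb L,\varphi,\mathbb R)$ consists of two double categories over $\mathcal C$ and a diagonal filler $\varphi_{\mathbf j,\mathbf k}(u,v)$ for each $\mathbf j\in\mathbb L$, $\mathbf k\in\mathbb R$ and $(u,v):j\to k$. The fillers satisfy

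$$c\,\varphi_{\mathbf j,\mathbf k}(u,v)\,b=\varphi_{\mathbf j',\mathbf k'}(cua,dvb)\tag{H}$$

for all $\mathbb L$-squares $(a,b):\mathbf j'\to\mathbf j$ and $\mathbb R$-squares $(c,d):\mathbf k\to\mathbf k'$, and

$$\varphi_{\mathbf j'\cdot\mathbf j,\mathbf k}(u,v)=\varphi_{\mathbf j',\mathbf k}(\varphi_{\mathbf j,\mathbf k}(u,vj'),v),\tag{VL}$$

$$\varphi_{\mathbf j,\mathbf l\cdot\mathbf k}(u,v)=\varphi_{\mathbf j,\mathbf k}(u,\varphi_{\mathbf j,\mathbf l}(ku,v)).\tag{VR}$$

The vertical arrows of the concrete double category $\mathrm{RLP}(\mathbb L)$ are pairs $(k,\theta)$, where $\theta_{\mathbf j}(u,v)$ is a choice of fillers that is natural in $\mathbb L$-squares and satisfies (VL). Its squares are those commuting with the fillers, and its composition is defined by (VR). The double category $\mathrm{LLP}(\mathbb R)$ is dual.

Giving $\varphi$ amounts to giving a morphism $\varphi_l:\mathbb L\to\mathrm{LLP}(\mathbb R)$ over $\mathcal C$, or equally a morphism $\varphi_r:\mathbb R\to\mathrm{RLP}(\mathbb L)$. Thus $\mathrm{LLP}\dashv\mathrm{RLP}$, with unit $\eta_{\mathbb R}:\mathbb R\to\mathrm{RLP}\,\mathrm{LLP}(\mathbb R)$, and $\varphi_r=\mathrm{RLP}(\varphi_l)\,\eta_{\mathbb R}$. The adjunction is *idempotent* if $\eta_{\mathrm{RLP}(\mathbb J)}$ is invertible for all $\mathbb J$. A morphism of lifting structures is a pair $F_l:\mathbb L\to\mathbb L'$, $F_r:\mathbb R'\to\mathbb R$ with $\varphi'_{F_l\mathbf j,\mathbf k}=\varphi_{\mathbf j,F_r\mathbf k}$.

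Let $\mathbb L$ and $\mathbb R$ be concrete. A factorisation $f=hg$ with $\mathbf h\in\mathbb R$ is *weakly free* if, for all $\mathbf k\in\mathbb R$ and $(u,v):f\to k$, there is an $\mathbb R$-square $(w,v):\mathbf h\to\mathbf k$ with $wg=u$. It is *free* if $w$ is always unique. Dually, a factorisation with $\mathbf g\in\mathbb L$ is *weakly cofree* if, for all $\mathbf j\in\mathbb L$ and $(u,v):j\to f$, there is an $\mathbb L$-square $(u,w):\mathbf j\to\mathbf g$ with $hw=v$. It is *cofree* if $w$ is always unique.

Bourke's two axioms are:

- **Lifting:** $\varphi_l$ and $\varphi_r$ are invertible.
- **Factorisation:** every map has a factorisation that is both free and cofree.

A *pre-awfs* satisfies the first, and a *lifting awfs* satisfies both. Every pre-awfs is isomorphic to a concrete one, and we take it to be concrete. In a pre-awfs, $\eta_{\mathbb R}$ is invertible.

An *awfs* [GT, G] is a functorial factorisation $f=Rf\circ Lf$ through an object $Ef$, with maps $\Delta_f:Ef\to ELf$ and $\mu_f:ERf\to Ef$ making $L$ a comonad $\mathsf L$ and $R$ a monad $\mathsf R$. These must satisfy a distributive law, whose only non-trivial axiom [BG, §2.5] is

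$$\Delta_f\,\mu_f=\mu_{Lf}\,E(\Delta_f,\mu_f)\,\Delta_{Rf}.\tag{D}$$

### 1.2 Known results

We use the following facts.

**(F1)** ([BG, §2 and Prop. 20]; [R, Lemma 6.9].) The coalgebras and algebras of an awfs form concrete double categories. With $\Phi_{(j,s),(k,p)}(u,v)=p\,E(u,v)\,s$ they form a lifting awfs
$$\mathrm{Sem}(\mathsf L,\mathsf R)=(\mathrm{Coalg}(\mathsf L),\Phi,\mathrm{Alg}(\mathsf R)).$$
The contravariant functor $\mathrm{Alg}$, from awfs on $\mathcal C$ to double categories over $\mathcal C$, is fully faithful.

**(F2)** ([B, Lemma 12].) For any $\mathbb J$, the functor $\mathrm{RLP}(\mathbb J)_1\to\mathcal C^{\mathbf 2}$ strictly creates coequalisers of pairs whose images have split coequalisers. Hence it is strictly monadic if it has a left adjoint.

**(F3)** ([B, Prop. 9].) On pre-awfs, the contravariant functor $(\mathbb L,\varphi,\mathbb R)\mapsto\mathbb R$ is fully faithful.

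**(F4)** ([BG, Prop. 23].) If $\mathbb J$ is a small double category over a locally presentable category, then $\mathrm{RLP}(\mathbb J)\cong\mathrm{Alg}(\mathsf R)$ for an awfs with accessible monad $\mathsf R$.

The theorem we improve is the following.

> **Theorem** (Bourke [B, Thm. 14]). The functor $\mathrm{Sem}$ is an equivalence between awfs and lifting awfs on $\mathcal C$.

The strongest related recognition results that we know are these:

- Given the axiom of lifting, either half of the axiom of factorisation suffices [B, Prop. 17].
- A double category of the form $\mathrm{RLP}(\mathbb J)$ comes from an awfs exactly when its forgetful functor has a left adjoint [B, Prop. 13].
- A concrete double category is one of algebras exactly when it is strictly monadic and right-connected [BG, §3]. This Beck theorem builds on [G] and [R, Thm. 2.24]. Athorne [A] independently proved a similar result.

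Each assumes a closure condition, either closure under lifting or monadicity. Later work verifies Bourke's axioms in examples [C], studies pre-awfs under the name "closed lifting structures" [WB], or constructs the left adjoint explicitly [BBS].

Finally, [B, Remark 10] records Garner's question of the extent to which $\mathrm{LLP}\dashv\mathrm{RLP}$ is idempotent, and notes that no counterexample seemed to be known. We know of no subsequent answer.

## 2. New results

### Without the axiom of lifting

The first theorem needs no left class, no lifting operation and no closure condition.

**Theorem 1.** *Let $\mathbb R$ be a concrete double category over any category $\mathcal C$, such that every map has a free factorisation. Let $\mathsf R$ be the induced monad on $\mathcal C^{\mathbf 2}$, and let $K$ be the Eilenberg–Moore comparison functor.*

(a) *$\mathsf R$ is the monad of an awfs $(\mathsf L,\mathsf R)$, and $K$ is a double functor $\mathbb R\to\mathrm{Alg}(\mathsf R)$.*

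(b) *$\mathrm{LLP}(K)$ is invertible. Hence $\mathrm{LLP}(\mathbb R)\cong\mathrm{Coalg}(\mathsf L)$ and $\mathrm{RLP}\,\mathrm{LLP}(\mathbb R)\cong\mathrm{Alg}(\mathsf R)$. The latter isomorphism identifies $\eta_{\mathbb R}$ with $K$.*

(c) *$\mathrm{Alg}$ embeds $\mathbf{AWFS}(\mathcal C)^{\mathrm{op}}$ reflectively in the category of all such $\mathbb R$, with unit $K$.*

Bourke's theorem is the case where the unit is invertible. Indeed, for a lifting awfs $\eta_{\mathbb R}$ is invertible, so $\mathbb R\cong\mathrm{Alg}(\mathsf R)$, and (F1) and (F3) give the equivalence.

The generalisation is strict. For example, take the split epimorphisms of topological spaces whose chosen section has clopen image, with the squares that commute with sections. The factorisations $A\to A+B\to B$ are free, but the algebras are all split epimorphisms.

### Weaker axioms for the same equivalence

Let $P=(\mathbb L,\varphi,\mathbb R)$ be a concrete lifting structure. Call a factorisation $f=hg$, with $\mathbf g\in\mathbb L$ and $\mathbf h\in\mathbb R$, *normal* if $\varphi_{\mathbf g,\mathbf h}(g,h)=1$. Call it *generic* if it is normal, weakly free and weakly cofree.

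Call $P$ *separated* if $\varphi_l$ and $\varphi_r$ are injective on vertical arrows and full on squares. In other words, structures and their morphisms are detected by the chosen fillers.

Call $P$ *retract-closed* if the following condition and its dual for $\mathbb L$ hold. Whenever $\mathbf h\in\mathbb R$, $h=kp$, $pi=1$ and

$$p\,\varphi_{\mathbf j,\mathbf h}(u,v)=p\,\varphi_{\mathbf j,\mathbf h}(ipu,v)\quad\text{for all }\mathbf j\in\mathbb L,\ (u,v):j\to h,\tag{1}$$

there is $\mathbf k\in\mathbb R$ over $k$ such that $(p,1):\mathbf h\to\mathbf k$ is an $\mathbb R$-square.

**Theorem 2.** *Let $P=(\mathbb L,\varphi,\mathbb R)$ be a concrete lifting structure.*

(a) *If every map has a generic factorisation, there is an awfs with $\mathrm{Coalg}(\mathsf L)\cong\mathrm{LLP}(\mathbb R)$ and $\mathrm{Alg}(\mathsf R)\cong\mathrm{RLP}(\mathbb L)$. Its operation $\Phi$ restricts to $\varphi$ along $\varphi_l$ and $\varphi_r$.*

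(b) *$P$ is isomorphic to the semantics of an awfs if and only if it is separated and retract-closed and every map has a generic factorisation. Thus $\mathrm{Sem}$ is an equivalence onto the category of such structures.*

This is an algebraic form of the classical retract argument. The conditions in (b) concern only the given left and right maps. They require neither a classification of all lifting operations nor uniqueness in the universal properties. Section 7 shows that neither normality nor weak universality can be dropped, even assuming the axiom of lifting.

### Without the axiom of factorisation

A concrete lifting structure on $\mathcal D$ restricts to any full subcategory $\mathcal C$: keep the vertical arrows between objects of $\mathcal C$ and all squares between them. Call a pre-awfs *small* if $\mathbb L$ is small.

**Theorem 3.** *Let $\mathcal C$ be a small full subcategory of a locally presentable category $\mathcal D$. There is a fully faithful functor $P\mapsto\widehat P$ from small pre-awfs on $\mathcal C$ to awfs on $\mathcal D$, with a natural isomorphism*
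$$\mathrm{Sem}(\widehat P)|_{\mathcal C}\cong P.$$
*Moreover, $P$ is a lifting awfs if and only if the $\widehat P$-factorisation of every map of $\mathcal C$ passes through an object isomorphic to one of $\mathcal C$.*

One may take $\mathcal D$ to be the presheaves on $\mathcal C$. If the universe can be enlarged, the theorem therefore applies to every pre-awfs on every category.

### With neither axiom

A *completion* of a lifting structure $(\mathbb J,\psi,\mathbb K)$ is a pre-awfs $(\mathbb L,\varphi,\mathbb R)$ on the same category, with morphisms $\mathbb J\to\mathbb L$ and $\mathbb K\to\mathbb R$ along which $\varphi$ restricts to $\psi$. By Theorem 1, a concrete lifting structure satisfying the axiom of factorisation always has one.

**Theorem 4.** *Consider the following conditions on $\mathcal C$.*

(i) *$\mathrm{LLP}\dashv\mathrm{RLP}$ is idempotent.*

(ii) *Every lifting structure has a completion.*

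(iii) *For all maps $j$ and $k$, if every square $j\to k$ has a filler, then every such square has exactly one.*

*Then* (iii)⇒(i)⇒(ii). *All three are equivalent in each of these cases:*

(a) *$\mathcal C$ has binary products and binary coproducts. In this case they hold exactly when $\mathcal C$ is a preorder.*

(b) *All hom-sets are finite, or all are smaller than a single measurable cardinal.*

In particular, idempotency fails on $\mathbf{Set}$, on $\mathbf{Cat}$ and on simplicial sets. Section 6 also gives a counterexample in which both the category and the double category are finite. We do not know whether (ii)⇒(iii) holds for all categories without a measurable cardinal.

## 3. Proof of Theorem 1

Choose free factorisations $f=Rf\circ Lf$ through objects $Ef$, with $\mathbf Rf\in\mathbb R$. For $\mathbf k\in\mathbb R$ and $(u,v):f\to k$, let $e^f_{\mathbf k}(u,v)$ be the unique $w$ such that $w\,Lf=u$ and $(w,v):\mathbf Rf\to\mathbf k$ is an $\mathbb R$-square. For $(a,b):f\to g$, put

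$$E(a,b)=e^f_{\mathbf Rg}(Lg\,a,b),\qquad p_{\mathbf k}=e^k_{\mathbf k}(1,1),\qquad \mu_f=p_{\mathbf Rf}.$$

These define the functorial factorisation and the monad $\mathsf R$, and $K\mathbf k=(k,p_{\mathbf k})$. Uniqueness gives

$$e^g_{\mathbf k}(u,v)\,E(a,b)=e^f_{\mathbf k}(ua,vb),\qquad e^f_{\mathbf k}(u,v)=p_{\mathbf k}\,E(u,v).\tag{2}$$

For a vertical identity $\mathbf 1$, commutativity forces $e^f_{\mathbf 1}(u,v)=v\,Rf$.

**Step 1: the awfs.** We use the formula for the comultiplication known from the monadic case [G, R, BG]:
$$\Delta_f=e^f_{\mathbf Rf\cdot\mathbf RLf}(LLf,1).$$

Given composable $\mathbf k,\mathbf l$ and $(u,v):f\to lk$, put $c=e^f_{\mathbf l}(ku,v)$ and $d=e^{Lf}_{\mathbf k}(u,c)$. Pasting $(d,c)$ and $(c,v)$ vertically gives an $\mathbb R$-square $(d,v):\mathbf Rf\cdot\mathbf RLf\to\mathbf l\cdot\mathbf k$. Precompose it with $(\Delta_f,1)$. Since $d\,\Delta_f\,Lf=d\,LLf=u$, uniqueness yields

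$$e^f_{\mathbf l\cdot\mathbf k}(u,v)=e^{Lf}_{\mathbf k}\big(u,e^f_{\mathbf l}(ku,v)\big)\,\Delta_f.\tag{3}$$

Each remaining awfs axiom follows from (3).

*Naturality.* For $(a,b):f\to g$,
$$\Delta_g\,E(a,b)=e^f_{\mathbf Rg\cdot\mathbf RLg}(LLg\,a,b)=E(a,E(a,b))\,\Delta_f.$$

*Counit laws.* Take $(u,v)=(Lf,1)$. The composite $\mathbf Rf\cdot\mathbf 1$ gives $1=RLf\,\Delta_f$. The composite $\mathbf 1\cdot\mathbf Rf$ gives $1=E(1,Rf)\,\Delta_f$.

*Coassociativity.* Take $(u,v)=(LLLf,1)$. The two bracketings of $\mathbf Rf\cdot\mathbf RLf\cdot\mathbf RLLf$ give $\Delta_{Lf}\,\Delta_f=E(1,\Delta_f)\,\Delta_f$.

*Distributivity.* By uniqueness, then (3), then (2),
$$\Delta_f\mu_f=e^{Rf}_{\mathbf Rf\cdot\mathbf RLf}(\Delta_f,1)=e^{LRf}_{\mathbf RLf}(\Delta_f,\mu_f)\,\Delta_{Rf}=\mu_{Lf}\,E(\Delta_f,\mu_f)\,\Delta_{Rf}.$$

So $(\mathsf L,\mathsf R)$ is an awfs.

**Step 2: the coalgebras.** Fix a map $j$. Consider choices of fillers $\theta_{\mathbf k}(u,v)$, for $\mathbf k\in\mathbb R$ and $(u,v):j\to k$, that are natural in $\mathbb R$-squares. By freeness, they correspond bijectively to maps $s$ with $sj=Lj$ and $Rj\,s=1$, via

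$$s=\theta_{\mathbf Rj}(Lj,1),\qquad\theta_{\mathbf k}(u,v)=e^j_{\mathbf k}(u,v)\,s.\tag{4}$$

Take $c$ and $d$ as in Step 1, with $f=j$. By (3) and (2), the two sides of (VR) are
$$d\,\Delta_j\,s\qquad\text{and}\qquad e^j_{\mathbf k}(u,cs)\,s=d\,E(1,s)\,s.$$
We have $d=1$ when $\mathbf l=\mathbf Rj$, $\mathbf k=\mathbf RLj$ and $(u,v)=(LLj,1)$. So (VR) holds exactly when $\Delta_js=E(1,s)s$, that is, when $(j,s)$ is an $\mathsf L$-coalgebra.

By (2), a square $(a,b):(j',s')\to(j,s)$ commutes with the fillers exactly when
$$e^j_{\mathbf k}(u,v)\,sb=e^j_{\mathbf k}(u,v)\,E(a,b)s'$$
for all $\mathbf k,u,v$. Since $e^j_{\mathbf Rj}(Lj,1)=1$, this says that $(a,b)$ is a coalgebra morphism.

By (2) and (4), $\theta_{\mathbf k}=\Phi_{(j,s),K\mathbf k}$. Thus $\mathbf j\mapsto(j,\Phi_{\mathbf j,K(-)})$ is an isomorphism of categories $\mathrm{Coalg}(\mathsf L)_1\to\mathrm{LLP}(\mathbb R)_1$.

**Step 3: conclusion.** For every coalgebra $\mathbf j$, both $\Phi_{\mathbf j,K(-)}$ and $\Phi_{\mathbf j,-}$ satisfy (VR). So $K(\mathbf l\cdot\mathbf k)$ and $K\mathbf l\cdot K\mathbf k$ have the same fillers against all coalgebras, and they are equal by (F1). The same reasoning applies to identities, whose fillers are unique. This proves (a).

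The isomorphism of Step 2 underlies the double functor $\mathrm{LLP}(K)\,\Phi_l$, so $\mathrm{LLP}(K)$ is invertible. Naturality of $\eta$ gives
$$\mathrm{RLP}\,\mathrm{LLP}(K)\circ\eta_{\mathbb R}=\eta_{\mathrm{Alg}(\mathsf R)}\circ K,$$
and $\eta_{\mathrm{Alg}(\mathsf R)}$ is invertible. This proves (b).

For any awfs $(\mathsf L',\mathsf R')$, (F1) and the adjunction identify morphisms $\mathbb A\to\mathrm{Alg}(\mathsf R')$ with morphisms $\mathrm{Coalg}(\mathsf L')\to\mathrm{LLP}(\mathbb A)$, naturally in $\mathbb A$. As $\mathrm{LLP}(K)$ is invertible, every morphism $\mathbb R\to\mathrm{Alg}(\mathsf R')$ factors uniquely through $K$. This proves (c). ∎

## 4. Proof of Theorem 2

The key lemma converts weak cofreeness into freeness. We allow a larger ambient category for use in Section 5.

**Lemma 5.** *Let $(\mathbb L,\varphi,\mathbb R)$ be a concrete lifting structure on a full subcategory $\mathcal C$ of a category $\mathcal D$. Suppose every map of $\mathcal C$ has a weakly cofree factorisation. If $f=hg$ is normal and weakly cofree, then $\varphi_r\mathbf h$ makes it a free factorisation for $\mathrm{RLP}_{\mathcal D}(\mathbb L)$, computed in $\mathcal D$.*

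*Proof.* Let $(k,\theta)\in\mathrm{RLP}_{\mathcal D}(\mathbb L)$ and $(u,v):f\to k$. If $(w,v):\varphi_r\mathbf h\to(k,\theta)$ commutes with fillers and $wg=u$, then normality gives

$$w=w\,\varphi_{\mathbf g,\mathbf h}(g,h)=\theta_{\mathbf g}(u,vh).\tag{5}$$

This proves uniqueness. For existence, put $w=\theta_{\mathbf g}(u,vh)$, so that $wg=u$ and $kw=vh$.

Choose a weakly cofree factorisation $h=h'g'$. Apply weak cofreeness of $f=hg$ to the square $(1,h'):g'g\to f$. We obtain an $\mathbb L$-square $(1,m):\mathbf g'\cdot\mathbf g\to\mathbf g$ with $hm=h'$. By (H) and (VL),

$$wm=\theta_{\mathbf g'\cdot\mathbf g}(u,vh')=\theta_{\mathbf g'}(w,vh').$$

The map $m$ does not depend on $(k,\theta)$, $u$ or $v$. In the special case $(k,\theta)=\varphi_r\mathbf h$ and $(u,v)=(g,1)$, we have $w=1$. Hence $m=\varphi_{\mathbf g',\mathbf h}(1,h')$.

Now take $\mathbf j\in\mathbb L$ and a square $(x,y):j\to h$, which lies in $\mathcal C$ by fullness. Choose an $\mathbb L$-square $(x,y'):\mathbf j\to\mathbf g'$ with $h'y'=y$. Then
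$$w\,\varphi_{\mathbf j,\mathbf h}(x,y)=wmy'=\theta_{\mathbf g'}(w,vh')\,y'=\theta_{\mathbf j}(wx,vy).$$
So $(w,v)$ commutes with fillers. ∎

The calculation (5) and its dual also show that a generic factorisation is free for $\mathbb R$ and cofree for $\mathbb L$.

**Proof of (a).** Apply Theorem 1 to $\mathbb R$, choosing generic factorisations. We get an awfs with $\mathrm{Coalg}(\mathsf L)\cong\mathrm{LLP}(\mathbb R)$. The morphism $\mathrm{RLP}(\varphi_l)$ becomes a morphism $G:\mathrm{Alg}(\mathsf R)\to\mathrm{RLP}(\mathbb L)$ with $GK=\varphi_r$.

By Lemma 5 with $\mathcal D=\mathcal C$, $G$ sends the free algebra $K\mathbf h$ on $f$ to a free object on $f$, with the same unit $(g,1)$. By (F2), $\mathrm{RLP}(\mathbb L)_1$ is therefore strictly monadic over $\mathcal C^{\mathbf 2}$. So $G$ is induced by a monad morphism, which is invertible because $G$ preserves free objects. Hence $G$ is invertible. Finally, $\Phi_{\varphi_l\mathbf j,K\mathbf k}=\varphi_{\mathbf j,\mathbf k}$ by Step 2 of Section 3.

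**Proof of (b), sufficiency.** The axiom of factorisation holds, as noted above. We show that $\varphi_r$ is surjective on vertical arrows.

Let $(k,\theta)\in\mathrm{RLP}(\mathbb L)$, and take a generic factorisation $k=hg$. Lemma 5 gives $p$ with $pg=1$, $kp=h$ and
$$p\,\varphi_{\mathbf j,\mathbf h}(u,v)=\theta_{\mathbf j}(pu,v).$$
Hence (1) holds with $i=g$, and there is an $\mathbb R$-square $(p,1):\mathbf h\to\mathbf k$ with $\mathbf k$ over $k$. For every $(u,v):j\to k$,
$$\varphi_{\mathbf j,\mathbf k}(u,v)=\varphi_{\mathbf j,\mathbf k}(pgu,v)=p\,\varphi_{\mathbf j,\mathbf h}(gu,v)=\theta_{\mathbf j}(u,v).$$
So $\varphi_r\mathbf k=(k,\theta)$. By separation, $\varphi_r$ is invertible, and dually so is $\varphi_l$. Thus $P$ is a lifting awfs, and so it is isomorphic to the semantics of an awfs.

**Proof of (b), necessity.** The factorisation of an awfs is free and cofree. It is normal because
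$$\mu_f\,E(Lf,Rf)\,\Delta_f=\mu_f\,E(Lf,1)\,E(1,Rf)\,\Delta_f=1.$$

Separation is part of the axiom of lifting. Given $\mathbf h,k,p,i$ satisfying (1), put $\theta_{\mathbf j}(u,v)=p\,\varphi_{\mathbf j,\mathbf h}(iu,v)$. These are fillers for squares into $k$, natural in $\mathbb L$-squares. By (VL) for $\varphi$ and then (1),
$$\theta_{\mathbf j'\cdot\mathbf j}(u,v)=p\,\varphi_{\mathbf j',\mathbf h}\big(ip\,\varphi_{\mathbf j,\mathbf h}(iu,vj'),v\big)=\theta_{\mathbf j'}(\theta_{\mathbf j}(u,vj'),v).$$
So $(k,\theta)\in\mathrm{RLP}(\mathbb L)\cong\mathbb R$, and (1) says that $(p,1)$ commutes with fillers. The dual condition follows dually. ∎

## 5. Proof of Theorem 3

Let $P=(\mathbb L,\varphi,\mathbb R)$ and put $\mathbb S=\mathrm{RLP}_{\mathcal D}(\mathbb L)$. Using $\varphi_r$, identify $\mathbb R$ with $\mathbb S|_{\mathcal C}$.

By (F4), $\mathbb S$ comes from an awfs. This awfs has the correct right maps in $\mathcal C$, but we must also control its left maps. We do so by passing to a subvariety, in the manner of Birkhoff's theorem.

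Call a class $\mathcal W$ of vertical arrows of $\mathbb S$ *closed* if the following hold.

- **(W1)** It contains the identities and is closed under vertical composition.
- **(W2)** It contains $\mathbf k$ whenever there is a small family of $\mathbb S$-squares $(u_i,v_i):\mathbf k\to\mathbf k_i$, with $\mathbf k_i\in\mathcal W$, such that $k$ and the $u_i$ are jointly monic.
- **(W3)** It contains $\mathbf k$ whenever there is an $\mathbb S$-square $\mathbf h\to\mathbf k$, with $\mathbf h\in\mathcal W$, that is a split epimorphism in $\mathcal D^{\mathbf 2}$.

Let $\mathbb W\subseteq\mathbb S$ consist of the least closed class containing $\mathbb R$, with all $\mathbb S$-squares between its members. Clearly $\mathbb W|_{\mathcal C}=\mathbb R$.

**Step 1: $\mathbb W$ comes from an awfs.** Fix $B\in\mathcal D$. Let $\mathcal S_B$ be the category of vertical arrows of $\mathbb S$ with codomain $B$ and squares of the form $(u,1_B)$. Let $\mathcal W_B$ be its full subcategory of arrows in $\mathbb W$.

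By (F4), $\mathcal S_B$ is the category of algebras for the restriction to $\mathcal D/B$ of an accessible monad on $\mathcal D^{\mathbf 2}$. The restriction is accessible, because $\mathcal D/B\to\mathcal D^{\mathbf 2}$ preserves and reflects filtered colimits. Hence $\mathcal S_B$ is locally presentable. In particular, it is complete and co-wellpowered and has (strong epi, mono) factorisations [AR, Chapters 1–2].

The forgetful functor $\mathcal S_B\to\mathcal D/B$ preserves products and monomorphisms. So (W2) makes $\mathcal W_B$ closed under products and subobjects. It is therefore reflective by the adjoint functor theorem, with strong quotients supplying solution sets. Thus $\mathcal W_B\to\mathcal D/B$ has a left adjoint. Each $f:A\to B$ consequently factors as $hg$, with $\mathbf h\in\mathbb W$ free with respect to squares of the form $(u,1_B)$.

Now take any square $(u,v):f\to k$ with $\mathbf k=(k,\theta)\in\mathbb W$, and form the pullback square $(q,v):k'\to k$. Let $\theta'_{\mathbf j}(x,y)$ be the map into the pullback with components $y$ and $\theta_{\mathbf j}(qx,vy)$. Checking on the two components shows that:

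- $\mathbf k'=(k',\theta')$ lies in $\mathbb S$, and $(q,v):\mathbf k'\to\mathbf k$ is an $\mathbb S$-square;
- a square $(w,1):\mathbf h\to\mathbf k'$ is an $\mathbb S$-square exactly when $(qw,v):\mathbf h\to\mathbf k$ is.

By (W2), $\mathbf k'\in\mathbb W$. So the unique extension of the induced square $f\to k'$ gives a unique extension of $(u,v)$. Thus $\mathbb W$ has free factorisations.

By (F2), (W3) and Beck's monadicity theorem, $\mathbb W_1\to\mathcal D^{\mathbf 2}$ is strictly monadic. Theorem 1 now gives an awfs $\widehat P$ whose algebras are $\mathbb W$ and whose coalgebras are $\mathrm{LLP}_{\mathcal D}(\mathbb W)$, up to isomorphism.

**Step 2: arrows $(j,\theta)$ and $(j,\theta')$ of $\mathrm{LLP}_{\mathcal D}(\mathbb W)$ that agree against $\mathbb R$ are equal.** It suffices to show that the class of $\mathbf k\in\mathbb W$ with $\theta_{\mathbf k}=\theta'_{\mathbf k}$ is closed.

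Condition (W1) follows from (VR) and uniqueness of fillers against identities. In (W2), the filler $\theta_{\mathbf k}(x,y)$ is determined by
$$k\,\theta_{\mathbf k}(x,y)=y,\qquad u_i\,\theta_{\mathbf k}(x,y)=\theta_{\mathbf k_i}(u_ix,v_iy).$$
In (W3), if $(p,q):\mathbf h\to\mathbf k$ has section $(p',q')$ in $\mathcal D^{\mathbf 2}$, then $\theta_{\mathbf k}(x,y)=p\,\theta_{\mathbf h}(p'x,q'y)$. The same formulas hold for $\theta'$, so the class is closed.

**Step 3: the restriction is $P$.** The inclusion $\mathbb W\subseteq\mathrm{RLP}_{\mathcal D}(\mathbb L)$ transposes to a morphism $\lambda$, and the inclusion $\mathbb R\subseteq\mathbb W$ induces a morphism $\rho$:
$$\mathbb L\xrightarrow{\ \lambda\ }\mathrm{LLP}_{\mathcal D}(\mathbb W)|_{\mathcal C}\xrightarrow{\ \rho\ }\mathrm{LLP}_{\mathcal C}(\mathbb R).$$
The composite is the isomorphism $\varphi_l$, and $\rho$ is monic by Step 2. Hence both morphisms are invertible. By construction, the fillers of $\lambda\mathbf j$ against $\mathbf k\in\mathbb R$ are $\varphi_{\mathbf j,\mathbf k}$. So $\mathrm{Sem}(\widehat P)|_{\mathcal C}\cong P$.

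**Step 4: full faithfulness.** A morphism $(F_l,F_r):P\to P'$ gives $\mathrm{RLP}_{\mathcal D}(F_l):\mathbb S'\to\mathbb S$, which restricts to $F_r$ on $\mathcal C$. The inverse image of $\mathbb W$ is closed and contains $\mathbb R'$. We therefore obtain, functorially, an extension $\mathbb W'\to\mathbb W$ of $F_r$. By (F1), this defines a morphism $\widehat P\to\widehat{P'}$. By (F3), the isomorphism of Step 3 is natural.

Any morphism $H:\mathbb W'\to\mathbb W\subseteq\mathrm{RLP}_{\mathcal D}(\mathbb L)$ is determined by its transpose $\mathbb L\to\mathrm{LLP}_{\mathcal D}(\mathbb W')$. By Step 2 for $P'$, this transpose is determined by $H|_{\mathcal C}:\mathbb R'\to\mathbb R$. By (F3), $H|_{\mathcal C}=F_r$ for a unique morphism $P\to P'$. Hence $H$ is induced by exactly one such morphism.

**Step 5: the last assertion.** Write $\widehat Ef$ for the middle object of the $\widehat P$-factorisation of $f$.

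If $P$ is a lifting awfs, each $f$ in $\mathcal C$ has a generic factorisation, by Theorem 2(b). By Lemma 5, this factorisation is free for $\mathbb S$, hence for $\mathbb W$. Its middle object is therefore isomorphic to $\widehat Ef$.

Conversely, suppose $\widehat Ef$ is isomorphic to an object of $\mathcal C$. Transport the coalgebra and algebra structures of the two factors along this isomorphism. The resulting factorisation lies in $\mathcal C$ and remains free and cofree after restriction. If this holds for all $f$, then $P$ satisfies the axiom of factorisation by Step 3. ∎

## 6. Proof of Theorem 4

Assume (iii). Unique fillers automatically satisfy all compatibilities and commute with all squares. So $\mathrm{RLP}(\mathbb J)$ consists of the maps right orthogonal to those underlying $\mathbb J$, each with one structure, and all squares between them. The dual statement holds for $\mathrm{LLP}$. The identity $({}^\perp(J^\perp))^\perp=J^\perp$ for classes of maps now gives (i).

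Assume (i). Then $\mathrm{LLP}\,\mathrm{RLP}(\mathbb J)$ and $\mathrm{RLP}(\mathbb J)$, with their canonical lifting operation, form a pre-awfs. It is a completion of any $(\mathbb J,\psi,\mathbb K)$, via the canonical map from $\mathbb J$ and $\psi_r$. This gives (ii).

For the converses we use an obstruction modelled on Grothendieck's double limit criterion [Gr].

### 6.1 Interchange of limits

Fix a proper filter on a set $I$. A function on $I$ *converges* if it is constant on some member of the filter, and that constant is its limit.

In a pre-awfs, let $(\mathbf j_\alpha)_{\alpha\in I}$ be left maps with a common underlying map $j$. Call this family *convergent* if $\alpha\mapsto\varphi_{\mathbf j_\alpha,\mathbf k}(u,v)$ converges for every $\mathbf k\in\mathbb R$ and every $(u,v):j\to k$. Convergence of a family $(\mathbf k_\beta)_{\beta\in I}$ of right maps over a map $k$ is dual.

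**Lemma 6.** *If both families are convergent, then for every $(u,v):j\to k$,*
$$\lim_\alpha\lim_\beta\varphi_{\mathbf j_\alpha,\mathbf k_\beta}(u,v)=\lim_\beta\lim_\alpha\varphi_{\mathbf j_\alpha,\mathbf k_\beta}(u,v).$$

*Proof.* Put $\theta_{\mathbf k}(u,v)=\lim_\alpha\varphi_{\mathbf j_\alpha,\mathbf k}(u,v)$. Each instance of the filler equations, of naturality, or of (VR) involves finitely many values of $\theta$. These agree simultaneously with the values of $\varphi_{\mathbf j_\alpha,-}$ for some $\alpha$. Hence $(j,\theta)\in\mathrm{LLP}(\mathbb R)$, and it equals $\varphi_l\mathbf j_\infty$ for some $\mathbf j_\infty\in\mathbb L$. Dually we obtain $\mathbf k_\infty\in\mathbb R$. Both iterated limits equal $\varphi_{\mathbf j_\infty,\mathbf k_\infty}(u,v)$. ∎

Call a double category *discrete* if it is a coproduct of copies of the free double category on one vertical arrow. Lifting against a discrete double category amounts to choosing arbitrary fillers against its generators.

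### 6.2 Case (b)

If hom-sets are finite, let $I=\omega$ with a non-principal ultrafilter. Otherwise let $I$ be the measurable cardinal, with an $I$-complete non-principal ultrafilter. In both cases, every function from $I$ to a hom-set converges, and the filter contains all final segments.

Suppose (iii) fails. Then for some $j$ and $k$ there are two different functions $\theta,\theta'$ choosing a filler for every square $j\to k$. Take discrete double categories with generators $\mathbf j_\alpha$ over $j$ and $\mathbf k_\beta$ over $k$. Put $\psi_{\mathbf j_\alpha,\mathbf k_\beta}=\theta$ if $\alpha<\beta$, and $\psi_{\mathbf j_\alpha,\mathbf k_\beta}=\theta'$ otherwise.

In a completion, both families would converge, with iterated limits $\theta$ and $\theta'$. This contradicts Lemma 6, so (ii) fails.

### 6.3 Case (a)

A preorder satisfies (iii). So suppose $a\ne b:A\to X$. We construct a lifting structure with no completion, this time forcing convergence by equations.

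Let $I=\kappa$ be an infinite regular cardinal larger than every hom-set, for instance the least non-small cardinal. Use the filter generated by the final segments. A function from $\kappa$ to a hom-set converges if its fibres are convex. Indeed, some fibre is unbounded by regularity, and an unbounded convex set contains a final segment.

**The construction.** Let $A_n$ be the coproduct of $n$ copies of $A$, and $X^n$ the product of $n$ copies of $X$, with summands and factors numbered from $0$. For $r,s\in\{1,2\}$, let $j^r:A_r\to A_{r+1}$ include the first $r$ summands, and let $k^s:X^{s+1}\to X^s$ project onto the first $s$ factors.

A map $A_{r+1}\to X^{s+1}$ is a matrix $(z_{mn})$ of maps $A\to X$, with $0\le m\le r$ and $0\le n\le s$. A square $j^r\to k^s$ is such a matrix with the entry $z_{rs}$ omitted, and a filler is any choice of that entry. For $\alpha,\beta<\kappa$, choose

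$$z_{rs}=\begin{cases}z_{r-1,s}&\text{if }\alpha<\beta,\\ z_{r,s-1}&\text{if }\beta\le\alpha.\end{cases}\tag{6}$$

Let $\mathbb K_0$ be discrete on generators $\mathbf k^s_\beta$ over $k^s$. Rule (6) defines arrows $\mathbf j^r_\alpha\in\mathrm{LLP}(\mathbb K_0)$. Let $\mathbb J\subseteq\mathrm{LLP}(\mathbb K_0)$ consist of their finite vertical composites and all identities, with all squares between them.

Put $\mathbb K=\mathrm{RLP}(\mathbb J)$, with its canonical lifting operation against $\mathbb J$. The inclusion of $\mathbb J$ transposes to a morphism $\mathbb K_0\to\mathbb K$, and we use the names $\mathbf k^s_\beta$ also for the images of the generators.

**Two families of squares.** Let $\iota:A_2\to A_3$ send summands $0,1$ to $0,2$. Let $\sigma:A_3\to A_2$ send summands $0,1,2$ to $0,1,1$. We claim that, for $\alpha\le\alpha'$, the following are $\mathbb J$-squares:

$$(1,\iota):\mathbf j^1_{\alpha'}\to\mathbf j^2_{\alpha'}\cdot\mathbf j^1_\alpha,\qquad(1,\sigma):\mathbf j^2_\alpha\cdot\mathbf j^1_{\alpha'}\to\mathbf j^1_{\alpha'}.\tag{7}$$

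Let $\mathbf k$ be any right map against which these arrows have chosen fillers. Using square brackets for maps out of coproducts, write

- $[x,t_\alpha(x,y)]$ for the $\mathbf j^1_\alpha$-filler of $(x,[kx,y])$;
- $[x_0,x_1,t'_\alpha(x_0,x_1,y)]$ for the $\mathbf j^2_\alpha$-filler of $([x_0,x_1],[kx_0,kx_1,y])$.

By (VL), the squares (7) commute with fillers against $\mathbf k$ exactly when, for all $x,y,y'$,

$$t'_{\alpha'}(x,t_\alpha(x,y),y')=t_{\alpha'}(x,y'),\qquad t'_\alpha(x,t_{\alpha'}(x,y),y)=t_{\alpha'}(x,y).\tag{8}$$

Take $\mathbf k=\mathbf k^s_\beta$, and write $\bar x,\bar y$ for the last coordinates of $x,y$. Rule (6) gives $t'_\alpha(x_0,x_1,y)=t_\alpha(x_1,y)$, and
$$t_\alpha(x,y)=\langle y,\bar x\rangle\ \text{ if }\alpha<\beta,\qquad t_\alpha(x,y)=\langle y,\bar y\rangle\ \text{ otherwise}.$$

In the first equation of (8), both sides are $\langle y',\bar x\rangle$ if $\alpha'<\beta$, and both are $\langle y',\bar y'\rangle$ otherwise. The second equation is immediate if $\alpha<\beta$. Otherwise $\beta\le\alpha\le\alpha'$, and both of its sides are $\langle y,\bar y\rangle$. This proves the claim.

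The verification used only that the condition $\alpha<\beta$ is downward closed in $\alpha$. Passing to $\mathcal C^{\mathrm{op}}$ transposes the matrices and replaces this condition by $\beta\le\alpha$, which is downward closed in $\beta$. Hence, for $\beta\le\beta'$, the dual squares

$$(\langle\pi_0,\pi_2\rangle,1):\mathbf k^1_\beta\cdot\mathbf k^2_{\beta'}\to\mathbf k^1_{\beta'},\qquad(\langle\pi_0,\pi_1,\pi_1\rangle,1):\mathbf k^1_{\beta'}\to\mathbf k^1_{\beta'}\cdot\mathbf k^2_\beta\tag{9}$$

commute with fillers against every $\mathbf j^r_\alpha$. By (VL), they commute with fillers against composites as well. So they are $\mathbb K$-squares.

**No completion exists.** Suppose $(\mathbb L,\varphi,\mathbb R)$ is a completion. The squares (7) become $\mathbb L$-squares, so (8) holds for every $\mathbf k\in\mathbb R$.

Fix $\mathbf k,x,y$. If $\alpha\le\alpha'\le\alpha''$ and $t_\alpha(x,y)=t_{\alpha''}(x,y)$, then (8) gives
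$$t_{\alpha'}(x,y)=t'_{\alpha'}(x,t_\alpha(x,y),y)=t'_{\alpha'}(x,t_{\alpha''}(x,y),y)=t_{\alpha''}(x,y).$$
So $\alpha\mapsto t_\alpha(x,y)$ has convex fibres, and the family $(\mathbf j^1_\alpha)$ is convergent. Dually, (9) makes $(\mathbf k^1_\beta)$ convergent.

Take the square $j^1\to k^1$ with $z_{00}=z_{01}=a$ and $z_{10}=b$. By (6),
$$\lim_\alpha\lim_\beta z_{11}=a\ne b=\lim_\beta\lim_\alpha z_{11}.$$
This contradicts Lemma 6 and completes the proof of Theorem 4. ∎

When $\mathcal C$ is locally presentable, (F4) shows that a counterexample $\mathbb J$ to idempotency must be large. For other categories it can be finite.

### 6.4 A finite counterexample

Let $\mathcal C$ have objects $0,B,X,1$, with $0$ initial and $1$ terminal. Apart from identities, arrows out of $0$ and arrows into $1$, it has just two arrows $a,b:B\to X$. Let $\mathbb J$ be discrete on two copies of $j:0\to B$.

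An $\mathrm{RLP}(\mathbb J)$-structure on a map $m$ is a pair of sections of $\mathcal C(B,m)$. The non-identity vertical arrows are therefore one arrow over $B\to1$ and **four** arrows $\mathbf k_{xy}$ over $k:X\to1$, where $x,y\in\{a,b\}$. No two of these are composable.

The only non-identity map with the left lifting property against both $B\to1$ and $k$ is $j$. A choice of fillers for $j$ is a function $w:\{a,b\}^2\to\{a,b\}$. Naturality says exactly that $w(x,x)=x$: the only non-trivial constraints come from the squares into $\mathbf k_{xx}$ with top component $x:B\to X$. So $\mathrm{LLP}\,\mathrm{RLP}(\mathbb J)$ has four non-identity vertical arrows $\mathbf j_w$, no two of them composable.

Fillers for $k$ against these four arrows can be chosen independently, for three reasons:

- There are no squares between distinct $\mathbf j_w$.
- Squares out of vertical identities impose no condition.
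- A square $\mathbf j_w\to\mathbf 1_Y$ imposes a condition only if there is a map $Y\to X$. The existence of such a square and map would force $w$ to be constant, which it is not.

So $k$ has **sixteen** structures in $\mathrm{RLP}\,\mathrm{LLP}\,\mathrm{RLP}(\mathbb J)$, and $\eta_{\mathrm{RLP}(\mathbb J)}$ is not invertible.

## 7. Sharpness of Theorem 2

A prefactorisation system in which every map factors is a factorisation system. The algebraic analogue fails.

**Proposition 7.** *There is a pre-awfs which is not a lifting awfs, although every map has a normal factorisation, and every map has a factorisation that is both weakly free and weakly cofree.*

*Proof.* Let $\mathcal C$ have the modules $(\mathbb Z/4)^n$ as objects and matrices as maps. Transposition is an isomorphism $\mathcal C^{\mathrm{op}}\cong\mathcal C$.

A vertical arrow of $\mathbb R$ is a triple $(k,s,\zeta)$, where $ks=1$ and $\zeta$ is a column vector modulo $2$ with $k\zeta=0$. A square $(x,y):(k,s,\zeta)\to(k',s',\zeta')$ is an $\mathbb R$-square when $xs=s'y$ and $x\zeta=\zeta'$. Composition is
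$$(l,s',\zeta')\cdot(k,s,\zeta)=(lk,ss',\zeta+s\zeta').$$

Let $\mathbb L$ be the transpose of $\mathbb R$. Its vertical arrows are triples $(j,r,\chi)$, where $rj=1$ and $\chi$ is a row vector modulo $2$ with $\chi j=0$. The matrix $2\zeta\chi$ is well defined over $\mathbb Z/4$. Put
$$\varphi(u,v)=ur+sv(1-jr)+2\zeta\chi.$$

This is a filler, and it is natural in $\mathbb R$-squares. Condition (VR) follows from the identity
$$\varphi_{\mathbf j,\mathbf l}(ku,v)\,(1-jr)=s'v(1-jr)+2\zeta'\chi.$$
Since $vj=ku$, the formula for $\varphi$ is self-dual, and the remaining compatibilities follow.

*Factorisations.* Factor $f:A\to B$ through $A\oplus B\oplus\mathbb Z/4$, whose last basis vector we call $\varepsilon$, using
$$\mathbf g=(\mathrm{in}_A,\mathrm{pr}_A,\varepsilon^{T}),\qquad\mathbf h=\big((f\ \ 1\ \ 0),\mathrm{in}_B,\varepsilon\big).$$

Given $(u,v):f\to k$, lift $\zeta$ to a vector $z$ over $\mathbb Z/4$ with $kz=0$, by applying $1-sk$ to any lift. Then $w=(u\ \ sv\ \ z)$ witnesses weak freeness.

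Given $(x,y):j\to f$, similarly lift $\chi$ to a row vector $c$ with $cj=0$. The map with components $xr$, $y(1-jr)$ and $c$ witnesses weak cofreeness.

Deleting the last summand and taking both vectors to be zero gives a normal factorisation, since then $\varphi(g,h)=\mathrm{in}_A\mathrm{pr}_A+\mathrm{in}_B\mathrm{pr}_B=1$.

*The axiom of lifting.* Let $(j,\theta)\in\mathrm{LLP}(\mathbb R)$, and take the three-summand factorisation $j=hg$. The filler equations force $\theta_{\mathbf h}(g,1)$ to have components $(r,1-jr,c)$, with $rj=1$ and $cj=0$.

Negating the last summand gives an $\mathbb R$-square $\mathbf h\to\mathbf h$ fixing $g$, so $c=-c$. Hence $c=2\chi$ for a unique $\chi$ modulo $2$, and $\chi j=0$. Naturality along the maps $w$ above gives
$$\theta_{\mathbf k}(u,v)=ur+sv(1-jr)+2\zeta\chi.$$
So $(j,\theta)=\varphi_l(j,r,\chi)$. Since $r$ and $\chi$ can be read off from $\theta_{\mathbf h}(g,1)$, the morphism $\varphi_l$ is bijective on vertical arrows.

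If $(x,y):\mathbf j'\to\mathbf j$ commutes with fillers, then $\varphi_{\mathbf j,\mathbf h}(g,1)\,y=\varphi_{\mathbf j',\mathbf h}(gx,y)$. The first and last components give $ry=xr'$ and $\chi y=\chi'$, so $(x,y)$ is an $\mathbb L$-square. Thus $\varphi_l$ is invertible, and by transposition so is $\varphi_r$.

*Failure of the axiom of factorisation.* Suppose $0\to0$ had a free factorisation through $X$. The map $\mathbb Z/4\to0$ has two $\mathbb R$-structures, and each map $X\to\mathbb Z/4$ gives an $\mathbb R$-square into exactly one of them. Freeness would force $|\mathcal C(X,\mathbb Z/4)|=2$. But this number is a power of $4$. ∎
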